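\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=0.9in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{{\rm h}}
\newcommand{\vt}{{\rm v}}
\newcommand{\p}{\partial}
\newcommand{\nh}{\nabla_{\rm h}}
\newcommand{\Dh}{\Delta_{\rm h}}
\newcommand{\divh}{\operatorname{div}_{\rm h}}
\newcommand{\dH}{\dot H}
\newcommand{\cB}{\mathcal B^{0,\frac12}}
\newcommand{\cA}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Sharp decay for anisotropic Navier-Stokes equations]{Sharp and anomalous decay rates for the 3D anisotropic Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
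We study global solutions of the 3D Navier-Stokes equations with horizontal viscosity, for data that are small in the critical space $\cB$ and lie in the horizontal Sobolev space of order $-s$. We extend the decay estimates of Xu and Zhang for the velocity and for its third component to all $s\in(0,1)$, with no further smallness. We also find the exact range of $s$ in which their estimate for $\p_3v$ is true. Without additional hypotheses on the data, the analogue of the 2D decay theorem is false: the energy decays like $t^{-2s/(3+2s)}$ rather than $t^{-s}$, and this exponent is optimal. More generally, we determine the optimal exponent for each level of vertical regularity.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the decay in time of global solutions to
\begin{equation}\label{ANS}
\p_tv+v\cdot\nabla v-\Dh v+\nabla p=0,\qquad \operatorname{div}v=0,\qquad v|_{t=0}=v_0,\qquad (t,x)\in\R^+\times\R^3,
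\end{equation}
where $v=(v^\h,v^3)$ is the velocity, $p$ is the pressure and $\Dh=\p_1^2+\p_2^2$. The model comes from geophysical flows, in which the vertical eddy viscosity is negligible compared with the horizontal one \cite{CDGG}. Its theory is set in the following spaces.

\begin{defi}
Let $\Delta^\vt_\ell$ be the homogeneous dyadic blocks in $x_3$. We set
\[
\|f\|_{\dH^{s,s'}}=\big\||\xi_\h|^s|\xi_3|^{s'}\widehat f\,\big\|_{L^2},\qquad
\|f\|_{\cB}=\sum_{\ell\in\mathbb Z}2^{\ell/2}\|\Delta_\ell^\vt f\|_{L^2}.
\]
\end{defi}

Existence and uniqueness for data with more than half a vertical derivative go back to \cite{CDGG,Iftimie}. Paicu \cite{Paicu} reached the scaling invariant space $\cB$. Continuous dependence in this space was proved recently in \cite{BLZ}, while norm inflation occurs in $H^{1/2}$ \cite{FWW}. We shall use the following facts.

\begin{theorem}[\cite{Paicu}; {\cite[Theorem 1.2 and its proof]{XZ}}]\label{known}
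There is $c_0>0$ such that, if
\begin{equation}\label{small}
v_0\in L^2\cap\cB,\qquad \operatorname{div}v_0=0,\qquad \|v_0\|_{\cB}\le c_0,
\end{equation}
then \eqref{ANS} has a unique global solution $v\in C([0,\infty);L^2\cap\cB)$ with
\begin{equation}\label{paicu}
\|v\|_{L^\infty(\R^+;\cB)}+\|\nh v\|_{L^2(\R^+;\cB)}\le C\|v_0\|_{\cB}.
\end{equation}
It satisfies the energy equality. If $v_0\in\dH^{0,\sigma}$ with $\sigma\geq1$, then \eqref{paicu} also holds with $\dH^{0,\sigma}$ in place of $\cB$. If $v_0\in H^m$ with $m\ge1$, then $v\in C([0,\infty);H^m)$.
\end{theorem}

For the 2D Navier-Stokes equations, data in $L^2\cap\dH^{-s}$ give $\|v(t)\|_{L^2}^2=O(t^{-s})$ for every $s\in(0,1)$, by Wiegner \cite{Wiegner}. The flow $e^{t\Dh}v_0$ decays at the same rate when $v_0\in\dH^{-s,0}$. Ji, Wu and Yang \cite{JWY} obtained this rate for \eqref{ANS} when $\frac34\le s<1$, for $v_0$ small in $H^4$ and $v_0,\p_3v_0$ small in $\dH^{-s,0}$. Xu and Zhang enlarged the range of $s$ and discovered that $v^3$ decays faster. They work in the class
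\begin{equation}\label{H}
v_0\in\dH^{0,s_1}\cap\dH^{-s,0}\cap\dH^{-s,-\frac s2-\frac14},\qquad \p_3v_0\in\dH^{-\frac12,0},\qquad s_1>2.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.3]{XZ}}]\label{XZthm}
Let $\frac{3s_1+1}{10(s_1-1)}<s<1$. Assume \eqref{small}, \eqref{H} and two further smallness conditions, which hold when all the norms involved are small. Then
\begin{gather}
v\in L^\infty(\R^+;\dH^{-s,0})\cap L^2(\R^+;\dH^{1-s,0}),\label{P0}\\
\p_3v\in L^\infty(\R^+;\dH^{-\frac12,0})\cap L^2(\R^+;\dH^{\frac12,0}),\label{P1}
\end{gather}
and, as $t\to\infty$, one has $\|\p_3v(t)\|_{L^2}^2=O(t^{-1/2})$ and
\begin{gather}
\|v(t)\|_{L^2}^2+t\|\nh v(t)\|_{L^2}^2=O(t^{-s}),\label{D0}\\
\|v^3(t)\|_{L^2}^2+t\|\nh v^3(t)\|_{L^2}^2=O(t^{-\frac32s-\frac14}).\label{D3}
\end{gather}
\end{theorem}

Later, Fujii \cite{Fujii} found $L^p$ rates and asymptotic profiles for data small in $H^5\cap L^1_\h(W^{1,1}\cap W^{1,\infty})_\vt$, which corresponds to $s=1$. The half-space is treated in \cite{FL}. In \cite[Remark 1.1]{XZ} it is asked whether Theorem \ref{XZthm} extends to every $s\in(0,1)$, as in dimension two. Our first result is the positive part of the answer.

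\begin{theorem}\label{thmA}
Let $s\in(0,1)$, assume \eqref{small} and \eqref{H}, and put $s_*=\frac{s_1+1}{6(s_1-1)}$.
\begin{itemize}
\item[(1)] (propagation of regularity) \eqref{P0} holds, and \eqref{P1} holds if $s\ge s_*$.
\item[(2)] (decay) \eqref{D0} holds, and
\begin{equation}\label{D1}
\|\p_3v(t)\|_{L^2}^2=O(t^{-\gamma_1}),\qquad \gamma_1=\frac1{2+3\max\{s_*-s,0\}}.
\end{equation}
\item[(3)] (enhanced dissipation) \eqref{D3} holds. Moreover, $w^3=v^3-e^{t\Dh}v_0^3$ is of lower order:
\begin{equation}\label{D4}
\|w^3(t)\|_{L^2}^2+t\|\nh w^3(t)\|_{L^2}^2=O\big(t^{-\min\{2s+\frac12,\,2\}}\big).
\end{equation}
\end{itemize}
\end{theorem}

One would like to go further and obtain the rate $t^{-s}$ from $v_0\in\dH^{-s,0}$ alone. This is impossible. The next two theorems give the true rates.

\begin{theorem}\label{thmB}
Let $s\in(0,1)$ and let $v_0\in\dH^{-s,0}$ satisfy \eqref{small}. Then $\|v(t)\|_{L^2}^2=O(t^{-s/D})$ in each of the following cases:
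\begin{itemize}
\item[(a)] $v_0\in\dH^{0,\sigma}$ with $\sigma\ge\frac12$, and $D=\max\{1,\frac32-s+\frac s\sigma\}$;
\item[(b)] $\p_3v_0\in\dH^{-\rho,0}$ with $0\le\rho<1$, and $D=\max\{1,\frac32-\rho\}$;
\item[(c)] $v_0\in L^{2/(1+s)}_\h(L^2_\vt)$, and $D=1$.
\end{itemize}
In particular, since $\cB\subset\dH^{0,\frac12}$, one always has $\|v(t)\|_{L^2}^2=O(t^{-\frac{2s}{3+2s}})$.
\end{theorem}

\begin{theorem}\label{thmC}
Let $\omega$ be a positive function with $\omega(t)\to0$ as $t\to\infty$.
\begin{itemize}
\item[(1)] In cases (a) and (b) of Theorem \ref{thmB} there are data, arbitrarily small in all the norms of the hypotheses, for which
\[
\limsup_{t\to\infty}\ \omega(t)^{-1}t^{s/D}\|v(t)\|_{L^2}^2=\infty.
\]
In case (b) with $\rho\geq s$ they can also be taken small in any given $H^m$.
\item[(2)] If $0<s<s_*$, there are data, arbitrarily small in all the norms of \eqref{small} and \eqref{H}, for which
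\[
\limsup_{t\to\infty}\ \omega(t)^{-1}t^{\gamma_1}\|\p_3v(t)\|_{L^2}^2=\infty.
\]
\end{itemize}
\end{theorem}

\begin{rmk}
\begin{itemize}
\item[(1)] The conclusions of Theorem \ref{XZthm} hold together if and only if $s\ge s_*$. For $s_1=4$ this means $s\ge\frac5{18}$, compared with $s>\frac{13}{30}$ in \cite{XZ}. For $s\le\frac16$ the bound on $\p_3v$ fails for every $s_1$.
\item[(2)] By case (b), the hypothesis $\p_3v_0\in\dH^{-\frac12,0}$ alone restores the rate $t^{-s}$, and the index $\frac12$ is optimal. Taking $\rho=s$, we see that the estimate of \cite{JWY} for $\|v\|_{L^2}$ holds for $s\ge\frac12$ and fails for $s<\frac12$.
\item[(3)] In Theorems \ref{thmA} and \ref{thmB} smallness serves only to apply Theorem \ref{known}. The proofs work for any global solution for which the norms in that theorem are finite. In exchange, our constants depend on the solution, whereas those of \cite{XZ} are explicit in the norms of $v_0$.
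\item[(4)] The upper bounds rest on the fact that vertical transport is skew-adjoint on each vertical line. By Kato's inequality \cite{Kato} it therefore disappears, together with its loss of a derivative, from the inequality satisfied by $\|v(t,x_\h,\cdot)\|_{L^2(\R)}$. For $v^3$ we build on \cite{XZ} and on a kernel formula of \cite{Fujii}.
\item[(5)] The slow decay is caused by $\p_3(v^3v^\h)$, which converts two waves of horizontal frequency $K$ into a wave of much lower horizontal frequency. Fujii \cite{Fujii} noticed that this term contributes to the asymptotic profile. Deriving lower bounds from high-to-low interactions is an idea familiar from the ill-posedness result of Bourgain and Pavlovi\'c \cite{BP}.
\end{itemize}
\end{rmk}

\noindent{\bf Notations.} We write $\|\cdot\|$ and $(\cdot|\cdot)$ for the norm and scalar product of $L^2(\R^3)$. We put $|f|_p(x_\h)=\|f(x_\h,\cdot)\|_{L^p(\R)}$, so that $\|f\|_{L^q_\h(L^p_\vt)}=\||f|_p\|_{L^q(\R^2)}$. We set $X=L^2_\h(L^\infty_\vt)$ and $g(t)=\|\nh v(t)\|_X$. By \eqref{paicu} and Lemma \ref{tools},
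\begin{equation}\label{crit}
\|v\|_{L^\infty(\R^+;X)}+\|g\|_{L^2(\R^+)}+\|v\|_{L^4(\R^+;L^4_\h(L^\infty_\vt))}\le C\|v_0\|_{\cB}.
\end{equation}
Constants implied by $\lesssim$ are absolute in Section \ref{S2} and in Proposition \ref{lower}. In Section \ref{S3} they may depend on $v$ and on the exponents.

\section{Pointwise estimates in the horizontal variables}\label{S2}

Since $\p_3v^3=-\divh v^\h$, the function $v^3(t,x_\h,\cdot)$ is bounded and Lipschitz for a.e. $(t,x_\h)$. The operator
\[
\cA w=v^3\p_3w+\tfrac12(\p_3v^3)w
\]
is then skew-symmetric on $H^1(\R_{x_3})$ for the scalar product of $L^2(\R_{x_3})$.

\begin{lemma}\label{kato}
Let $w\in C([0,T];L^2)$ solve $\p_tw+\cA w-\Dh w=F$, with $|F|_2\in L^1(0,T;L^1+L^2)$. Then
\[
|w(t)|_2\le e^{t\Dh}|w(0)|_2+\int_0^te^{(t-\tau)\Dh}|F(\tau)|_2\,d\tau\qquad\text{a.e. in }\R^2.
\]
\end{lemma}

\begin{proof}
Let $J_n$ be a mollifier in $x_3$ at scale $1/n$. Then $w_n=J_nw$ solves the same equation with force $F_n=J_nF+[\cA,J_n]w$. For a.e. $(t,x_\h)$, Friedrichs' commutator lemma shows that $|[\cA,J_n]w|_2$ tends to zero and is bounded by $C|\nh v|_\infty|w|_2$. This bound belongs to $L^1((0,T)\times\R^2)$. Hence $|F_n-F|_2\to0$ in $L^1(0,T;L^1+L^2)$.

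Now view $w_n$ as a function of $(t,x_\h)$ with values in $L^2(\R)$. Both $w_n$ and $(\p_t-\Dh)w_n=F_n-\cA w_n$ are locally integrable. Kato's inequality is obtained by mollifying in $(t,x_\h)$, composing with the convex function $(\nu^2+|\cdot|_2^2)^{1/2}$ and passing to the limit. It gives, in the sense of distributions,
\[
(\p_t-\Dh)|w_n|_2\le \mathbf 1_{\{w_n\neq0\}}|w_n|_2^{-1}\,(F_n-\cA w_n\,|\,w_n)_{L^2(\R)}\le|F_n|_2 .
\]
Test this against $e^{(t-\tau)\Dh}\varphi$ with $0\le\varphi\in\mathcal S(\R^2)$, and let $n\to\infty$.
\end{proof}

The pressure loses no vertical derivative. Indeed $\operatorname{div}v=0$ gives $\sum_{i,j}\p_i\p_j(v^iv^j)=\operatorname{div}Q$, so that
\begin{equation}\label{press}
\nabla p=\nabla(-\Delta)^{-1}\operatorname{div}Q,\qquad Q^\h=\divh(v^\h\otimes v^\h),\qquad Q^3=2v^\h\cdot\nh v^3.
\end{equation}
Using $\p_3^2(-\Delta)^{-1}=-1-\Dh(-\Delta)^{-1}$ and $Q^3-v\cdot\nabla v^3=\divh(v^3v^\h)$, we obtain
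\begin{equation}\label{eq3}
\p_tv^3-\Dh v^3=\divh(v^3v^\h)+G,\qquad G=(-\Delta)^{-1}\big(\Dh Q^3-\p_3\divh Q^\h\big).
\end{equation}
Since also $Q^3=2\divh(v^3v^\h)+\p_3(v^3)^2$, we have
\begin{equation}\label{Ghat}
|\widehat G(\xi)|\lesssim|\xi_\h|^2|\xi|^{-1}|\widehat{v\otimes v}(\xi)|.
\end{equation}

\begin{lemma}\label{third}
Let $\kappa_t(x_\h)=(\sqrt t+|x_\h|)^{-3}$, so that $\|\kappa_t\|_{L^a(\R^2)}=C_at^{-\frac32+\frac1a}$ for $a\geq1$. For $t>t_0\ge0$,
\begin{equation}\label{duh3}
\big|v^3(t)-e^{(t-t_0)\Dh}v^3(t_0)\big|_\infty\lesssim\int_{t_0}^t\kappa_{t-\tau}*\big(|v^3|_\infty|v|_\infty+|v|_2|\nh v|_2\big)(\tau)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma_\h,\Gamma_\vt$ be the heat kernels of $\R^2$ and $\R$. We have $|\nh^l\Gamma_\h(t,x_\h)|\lesssim(\sqrt t+|x_\h|)^{-2-l}$. The case $l=1$ handles the term $\divh(v^3v^\h)$ in Duhamel's formula for \eqref{eq3}.

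As in \cite{Fujii}, the kernel of $e^{t\Dh}(-\Delta)^{-1}$ is $\mathcal K_t=\int_0^\infty\Gamma_\h(t+\lambda,x_\h)\Gamma_\vt(\lambda,x_3)\,d\lambda$. Since $\Gamma_\vt\le\lambda^{-1/2}$ and $\int_0^\infty|\p_3\Gamma_\vt|\,d\lambda=\frac12$ for $x_3\ne0$, we get
\[
|\nh^2\mathcal K_t|\lesssim\int_0^\infty(\sqrt{t+\lambda}+|x_\h|)^{-4}\lambda^{-\frac12}d\lambda\lesssim\kappa_t,\qquad
|\nh\p_3\mathcal K_t|\lesssim\sup_{\lambda>0}|\nh\Gamma_\h(t+\lambda)|\lesssim\kappa_t,
\]
uniformly in $x_3$. Therefore $|e^{t\Dh}G|_\infty\lesssim\kappa_t*|Q|_1\lesssim\kappa_t*(|v|_2|\nh v|_2)$.
\end{proof}

\section{Large time behavior of the global solutions}\label{S3}

In this section $f=\p_3^kv$ with $k\in\{0,1\}$, and we assume \eqref{H} when $k=1$. The $L^2$ estimate for $\p_3v$ reads
\[
\tfrac12\tfrac d{dt}\|\p_3v\|^2+\|\nh\p_3v\|^2\lesssim g\|\p_3v\|^2_{L^4_\h(L^2_\vt)}\lesssim g\|\p_3v\|\|\nh\p_3v\|.
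\]
By Gronwall's lemma for $k=1$, and by the energy equality for $k=0$,
\begin{equation}\label{mono}
\|f\|_{L^\infty(t,\infty;L^2)}+\|\nh f\|_{L^2(t,\infty;L^2)}\lesssim\|f(t)\|\qquad(t\geq0).
\end{equation}
Let $I_0=[0,1]$ and $I_j=[4^{j-1},4^j]$ for $j\ge1$. Define
\[
E_j(f)=\|f\|_{L^\infty(I_j;L^2)}+\|\nh f\|_{L^2(I_j;L^2)},\qquad Z_j=2^{-j}\|v^3\|_{L^2(I_j;X)},\qquad \e_j=\|g\|_{L^2(I_j)}.
\]
Then $\e_j\to0$, and $E_j(f)\lesssim2^{-\gamma j}$ implies $\|f(t)\|^2=O(t^{-\gamma})$. Below, $\delta\in(0,1)$ is a small parameter and $q=2/(2-\delta)\in(1,2)$.

\subsection{The estimate of $\|v^3\|_X$}
We start with the linear flow, as in \cite{XZ}. The divergence free condition gives $|\widehat{v_0^3}|\le\frac{|\xi_\h|}{|\xi|}|\widehat{v_0}|\le\big(\frac{|\xi_\h|}{|\xi_3|}\big)^{\nu}|\widehat{v_0}|$ for $0\le\nu\le1$. Hence, for $\alpha,\mu,l\ge0$ with $\alpha+\mu\le1$,
\begin{equation}\label{lin}
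\|e^{t\Dh}v_0^3\|_{\dH^{l,\mu}}\lesssim t^{-\frac{s+\alpha+\mu+l}2}\|v_0\|_{\dH^{-s,-\alpha}}.
\end{equation}
Using two values of $\mu$ close to $\frac12$ and Lemma \ref{tools}, we deduce
\begin{equation}\label{linX}
\|e^{t\Dh}v_0^3\|_X\lesssim t^{-\frac12(s+\alpha+\frac12)}\|v_0\|_{\dH^{-s,-\alpha}},\qquad 0\le\alpha<\tfrac12.
\end{equation}

\begin{lemma}\label{Z}
Let $\gamma\geq0$, $0<\beta<2$ and $\beta\le1+2\gamma$. If $E_j(v)\lesssim2^{-\gamma j}$ and $\|e^{t\Dh}v_0^3\|_X\lesssim t^{-\beta/2}$ for $t\ge1$, then $Z_j\lesssim2^{-\beta j}$.
\end{lemma}

\begin{proof}
Take $\delta<2-\beta$. We estimate the bracket in \eqref{duh3} in $L^q(\R^2)$ by \eqref{GN} and \eqref{crit}. Young's inequality then gives
\[
\|v^3(t)\|_X\lesssim\|e^{t\Dh}v_0^3\|_X+\int_0^t(t-\tau)^{-1+\frac\delta2}m(\tau)\,d\tau,\qquad m=\|v^3\|_Xg^\delta+\|v\|^{1-\delta}\|\nh v\|^{1+\delta}.
\]
By H\"older's inequality, $m_j:=\|m\|_{L^{2/(1+\delta)}(I_j)}\lesssim\e_j^\delta2^jZ_j+E_j(v)^2$. The part $\tau\in I_j$ of the integral has norm $\lesssim2^{-(1-\delta)(J-j)}m_j$ in $L^2(I_J)$. For $j\ge J-1$ this follows from \eqref{HLS}. For $j\le J-2$ it follows from $t-\tau\sim4^J$ and H\"older's inequality. Thus
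\[
Z_J\lesssim2^{-\beta J}+\sum_{j\le J}2^{-(2-\delta)(J-j)}\big(\e_j^\delta Z_j+2^{-(1+2\gamma)j}\big),
\]
and Lemma \ref{gron} applies.
\end{proof}

\subsection{The estimates of $\|v\|_{L^2}$ and $\|\p_3v\|_{L^2}$}
We compare $f$ with the heat flow of a well chosen part of $f_0=f(0)$.

\begin{lemma}\label{main}
Let $\phi\in L^2$ and $u=e^{t\Dh}\phi$, and suppose that $\p_3u\in L^2(0,T;L^2)$ for all $T$. For $J\ge1$, with a constant independent of $\phi$ and $J$,
\begin{equation}\label{mainineq}
\begin{split}
E_{J+1}(f)\lesssim{}&\big\|e^{4^{J-1}\Dh}|f_0-\phi|_2\big\|_{L^2(\R^2)}+2^{-J}\sum_{j\le J}\Big(\|u\|_{L^2(I_j;L^2)}+2^jZ_j\|\p_3u\|_{L^2(I_j;L^2)}\Big)\\
&+\sum_{j\le J}2^{-(1-\delta)(J-j)}\e_j^\delta E_j(f).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The function $w=f-u$ solves
\[
\p_tw+\cA w-\Dh w=F-\cA u,\qquad F=-\p_3^k(v^\h\cdot\nh v+\nabla p)+(k-\tfrac12)(\divh v^\h)f.
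\]
The operator $\nabla(-\Delta)^{-1}\operatorname{div}$ is bounded on $L^q_\h(L^2_\vt)$. So \eqref{press}, \eqref{GN} and \eqref{crit} give
\[
\|F\|_{L^q_\h(L^2_\vt)}\lesssim\big\||\nh v|_\infty|f|_2+|v|_\infty|\nh f|_2\big\|_{L^q}\lesssim g\|f\|^{1-\delta}\|\nh f\|^\delta+g^\delta\|\nh f\|.
\]
Consequently
\begin{equation}\label{Fest}
\|F\|_{L^{2/(1+\delta)}(I_j;L^q_\h(L^2_\vt))}\lesssim\e_j^\delta E_j(f),\qquad
\|\cA u\|_{L^1_\h(L^2_\vt)}\lesssim\|v^3\|_X\|\p_3u\|+g\|u\|.
\end{equation}
By Lemma \ref{kato},
\[
\|f(t)\|\lesssim\|u(t)\|+\big\|e^{t\Dh}|f_0-\phi|_2\big\|_{L^2}+\int_0^t\Big((t-\tau)^{-\frac{1-\delta}2}\|F\|_{L^q_\h(L^2_\vt)}+(t-\tau)^{-\frac12}\|\cA u\|_{L^1_\h(L^2_\vt)}\Big)d\tau.
\]
By \eqref{mono}, $E_{J+1}(f)\lesssim\|f(t)\|$ for every $t\in I_J$, so we may average over $t\in I_J$. This replaces the two singular kernels by $C2^{-(1-\delta)J}$ and $C2^{-J}$, and the range of $\tau$ by $[0,4^J]$. Now apply H\"older's inequality on each $I_j$ and use \eqref{Fest}.
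\end{proof}

\begin{prop}\label{decay}
Let $0<r<1$, $0<\beta<2$, $f_0\in L^2\cap\dH^{-r,0}$ and $Z_j\lesssim2^{-\beta j}$. Then $E_j(f)\lesssim2^{-jr/D}$ in either of the cases
\begin{itemize}
\item[(i)] $\p_3f_0\in\dH^{-\rho,0}$ with $0\le\rho<1$, and $D=\max\{1,2-\beta+r-\rho\}$;
\item[(ii)] $f_0\in\dH^{0,\sigma}$ with $\sigma>0$, and $D=\max\{1,2-\beta+r/\sigma\}$.
\end{itemize}
If $D=1$, and $\rho>0$ or $\sigma>1$ respectively, then also $f\in L^\infty(\R^+;\dH^{-r,0})\cap L^2(\R^+;\dH^{1-r,0})$.
\end{prop}

\begin{proof}
If $\sigma>1$, H\"older's inequality in $\xi$ reduces (ii) to (i) with $\rho=r-r/\sigma$. So we assume $\sigma\le1$ in (ii). Fix $\delta<1-r$.

\smallskip\noindent{\bf Step 1. Decay.} Given $J$, put $K=2^{-J/D}$. Let $\widehat\phi$ be the restriction of $\widehat{f_0}$ to $\{|\xi_\h|\ge K\}$ in case (i), and to $\{|\xi_\h|\ge K,\ |\xi_3|\le K^{-r/\sigma}\}$ in case (ii). In both cases $\|f_0-\phi\|\lesssim K^r$ and $\|u(t)\|\lesssim t^{-r/2}$. Hence $2^{-J}\sum_{j\le J}\|u\|_{L^2(I_j;L^2)}\lesssim2^{-rJ}\le K^r$.

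In case (i), $\|\p_3u(t)\|\lesssim t^{-\rho/2}e^{-K^2t/2}$ and $2-\beta-\rho\le D-r$, so that
\[
\sum_j2^jZ_j\|\p_3u\|_{L^2(I_j;L^2)}\lesssim\sum_j2^{j(D-r)}e^{-cK^24^j}\lesssim K^{r-D}.
\]
In case (ii), $\|\p_3u(t)\|\lesssim K^{r-r/\sigma}e^{-K^2t}$, and the same sum is $\lesssim K^{r-r/\sigma}K^{\beta-2}\le K^{r-D}$. Since $2^{-J}=K^D$, the first line of \eqref{mainineq} is $\lesssim K^r=2^{-Jr/D}$. Lemma \ref{gron} gives the decay.

\smallskip\noindent{\bf Step 2. Propagation.} Let $\rho>0$ and $\beta+\rho\ge1+r$, and take $\phi=f_0$. By Plancherel's theorem,
\[
\int_0^\infty\big(t^{r-1}\|u\|^2+t^{\rho-1}\|\p_3u\|^2\big)dt<\infty .
\]
So the bracket in \eqref{mainineq} is at most $c_j2^{(1-r)j}$ with $(c_j)\in\ell^2$. Lemma \ref{gron} gives $(2^{rj}E_j(f))\in\ell^2$. Since $\|f\|^2_{L^2(I_j;\dH^{1-r,0})}\le|I_j|^rE_j(f)^2$, we get $f\in L^2(\R^+;\dH^{1-r,0})$.

Next let $a=2/(1+r)$, so that $L^a_\h(L^2_\vt)\subset L^2_\vt(L^a_\h)\subset\dH^{-r,0}$. By Lemma \ref{kato},
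\[
\|(f-u)(t)\|_{L^a_\h(L^2_\vt)}\lesssim\int_0^t\Big((t-\tau)^{-\frac{1-\delta-r}2}\|F\|_{L^q_\h(L^2_\vt)}+(t-\tau)^{-\frac{1-r}2}\|\cA u\|_{L^1_\h(L^2_\vt)}\Big)d\tau .
\]
By \eqref{Fest}, the two norms under the integral are $O(2^{-rj})$ in $L^{2/(1+\delta)}(I_j)$ and $L^2(I_j)$ respectively. (On $I_0$ we use $v^3\in L^\infty(\R^+;X)$.) For $t\in I_J$, H\"older's inequality bounds the integral by $C\sum_{j\le J}2^{-(1-\delta-r)(J-j)}\lesssim1$. As $u$ is bounded in $\dH^{-r,0}$, so is $f$.
\end{proof}

\subsection{The estimate of $\|\nh v\|_{L^2}$}

\begin{lemma}\label{grad}
Assume \eqref{H} and $\|v(t)\|\to0$. For all large $t_0$ such that $\nh v(t_0)\in L^2$,
\[
H:=\|\nh v\|_{L^\infty(t_0,\infty;L^2)}+\|\nh^2v\|_{L^2(t_0,\infty;L^2)}\lesssim\|\nh v(t_0)\|+\|v^3(t_0)\|_X\|\p_3v(t_0)\|.
\]
\end{lemma}

\begin{proof}
All time norms are taken on $(t_0,\infty)$. Let $\eta$ and $V$ be the norms of $v$ and $v^3$ in $L^4_t(L^4_\h(L^\infty_\vt))$. Then $V\le\eta$, and $\eta\to0$ as $t_0\to\infty$. By \eqref{GN} and \eqref{mono},
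\[
\|v^\h\cdot\nh v\|_{L^2_t(L^2)}\lesssim\eta H,\qquad \|v^3\p_3v\|_{L^2_t(L^2)}\lesssim V\|\p_3v(t_0)\|.
\]
Let $\mathbb P$ be the Leray projector, and regard $v$ as the solution $u$ of the linear equation $\p_tu-\Dh u=-\mathbb P(v^\h\cdot\nh u+v^3\p_3v)$. For small $\eta$ and on bounded intervals, the associated Duhamel map is a contraction both for the energy norm of $u$ and for that of $(u,\nh u)$. Hence $H$ is finite, and the energy estimate for the heat equation gives
\[
H\lesssim\|\nh v(t_0)\|+\eta H+V\|\p_3v(t_0)\|.
\]
On the other hand, $\|e^{t\Dh}|v^3(t_0)|_\infty\|_{L^4(\R^+\times\R^2)}\lesssim\|v^3(t_0)\|_X$. The bracket in \eqref{duh3} has norm $\lesssim\eta V+\|v(t_0)\|H$ in $L^2_t(L^2(\R^2))$. Since $\|\kappa_t\|_{L^{4/3}}=Ct^{-3/4}$, \eqref{HLS} yields
\[
V\lesssim\|v^3(t_0)\|_X+\eta V+\|v(t_0)\|H.
\]
Both $\eta$ and $\|v(t_0)\|\|\p_3v(t_0)\|$ tend to zero, so the two inequalities give the claim.
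\end{proof}

\subsection{Proof of Theorems \ref{thmB} and \ref{thmA}}

\begin{proof}[Proof of Theorem \ref{thmB}]
In case (c), take $\phi=0$ in \eqref{mainineq}. The first line is $O(2^{-sJ})$, and Lemma \ref{gron} concludes.

In cases (a) and (b), by Proposition \ref{decay} with $k=0$ and $r=s$, it suffices to prove $Z_j\lesssim2^{-(s+\frac12)j}$. If $s\le\frac12$, this follows from \eqref{linX} with $\alpha=0$ and Lemma \ref{Z} with $\gamma=0$. If $s>\frac12$, the same argument gives $Z_j\lesssim2^{-j}$. Proposition \ref{decay} with $\beta=1$ then applies with $D\le1+2s$, and gives $E_j(v)\lesssim2^{-j/4}$. Lemma \ref{Z} with $\gamma=\frac14$ now allows $\beta=s+\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
\noindent{\bf Step 1. The estimates of $v$ and $\p_3v$.}
The previous proof, in case (b) with $\rho=\frac12$, gives $E_j(v)\lesssim2^{-sj}$. The last assertion of Proposition \ref{decay} gives \eqref{P0}.

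If $s<\frac12$, put $\beta=\frac32s+\frac34$. If $s\ge\frac12$, choose $\beta\in(s+\frac12,s+1)$ with $\beta\ge1+\frac1{2(s_1-1)}$; this is possible because $s_1>2$. By interpolation, $v_0\in\dH^{-s,-\alpha}$ for $\alpha=\beta-s-\frac12\in(0,\frac12)$. So \eqref{linX} and Lemma \ref{Z} with $\gamma=s$ give
\begin{equation}\label{Zbeta}
Z_j\lesssim2^{-\beta j},\qquad \beta>s+\tfrac12.
\end{equation}
Apply Proposition \ref{decay}(ii) with $k=1$, $r=\frac12$ and $\sigma=s_1-1$. Since $s_*<\frac12$, in both cases
\[
D=\max\Big\{1,\,2-\beta+\frac1{2(s_1-1)}\Big\}=1+\tfrac32\max\{s_*-s,0\}.
\]
This proves \eqref{D1}, and \eqref{P1} for $s\ge s_*$.

\smallskip\noindent{\bf Step 2. The estimate of $\nh v$.}
We have $\beta+\gamma_1\ge s+1$. Indeed $\gamma_1=\frac12$ if $s\ge\frac12$, and $\gamma_1>\frac27$ if $s<\frac12$. By Chebyshev's inequality, each $I_J$ contains a time $t_0$ with $\|\nh v(t_0)\|\lesssim2^{-J}E_J(v)$ and $\|v^3(t_0)\|_X\lesssim Z_J$. Write $y=\|\nh v\|$ and $z=\|\nh^2v\|$. Lemma \ref{grad} gives, for large $t$,
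\begin{equation}\label{yz}
y(t)+\|z\|_{L^2(t,\infty)}\lesssim t^{-\frac{1+s}2}.
\end{equation}
This completes the proof of \eqref{D0}.

\smallskip\noindent{\bf Step 3. The estimate of $v^3$.}
Split Duhamel's formula for \eqref{eq3} as $w^3(t)=w_1+w_2$, according to whether $\tau<t/2$ or $\tau>t/2$. Let $l\in\{0,1\}$. From \eqref{Ghat} and $\int|\xi|^{-2}d\xi_3=\pi/|\xi_\h|$ we get $\|\nh^le^{t\Dh}G\|\lesssim t^{-\frac54-\frac l2}\|v\|^2$. Also $\|v^3v^\h\|_{L^1_\h(L^2_\vt)}\le\|v^3\|_X\|v\|$. Hence, by \eqref{Zbeta},
\[
t^{\frac l2}\|\nh^lw_1\|\lesssim t^{-1}\sum_{4^j\le4t}2^{j(2-\beta-s)}+t^{-\frac54}\int_0^{t/2}\tau^{-s}d\tau\lesssim t^{-\min\{s+\frac14,\,1\}}.
\]
For $w_2$ we use Lemma \ref{tools}, the identity $\p_3v^3=-\divh v^\h$ and the inequality $y^2\le\|v\|z$. They give $\|v^3\|_X^2\lesssim\|v\|y$ and $\|\nh v^3\|_X^2\lesssim yz$, and then
\[
\|\divh(v^3v^\h)\|\lesssim\|v\|_{L^\infty_\h(L^2_\vt)}\|\nh v^3\|_X+\|v^3\|_{L^4_\h(L^\infty_\vt)}\|\nh v\|_{L^4_\h(L^2_\vt)}\lesssim\|v\|^{\frac12}y^{\frac12}z.
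\]
Moreover, by \eqref{Ghat} and the embedding $L^{4/3}(\R^2)\subset\dH^{-1/2}(\R^2)$,
\begin{align*}
\|G\|&\lesssim\big\||\xi_\h|^{\frac32}\widehat{v\otimes v}\big\|_{L^2_{\xi_\h}(L^\infty_{\xi_3})}\lesssim\|\nh^2(v\otimes v)\|_{L^1_\vt(L^{4/3}_\h)}\\
&\lesssim\|v\|_{L^2_\vt(L^4_\h)}z+\|\nh v\|_{L^2_\vt(L^4_\h)}y\lesssim\|v\|^{\frac12}y^{\frac12}z.
\end{align*}
By \eqref{yz}, the right-hand side of \eqref{eq3} is $O(t^{-s-\frac34})$ in $L^2(t/2,t;L^2)$. The energy estimate for the heat equation gives $\|w_2\|+t^{1/2}\|\nh w_2\|\lesssim t^{-s-\frac14}$. This proves \eqref{D4}. Finally, \eqref{D3} follows from \eqref{D4} and from \eqref{lin} with $\alpha=\frac s2+\frac14$ and $\mu=0$.
\end{proof}

\section{Optimality of the decay rates}\label{S4}

Let $\mathcal S_0$ be the space of real solenoidal fields whose Fourier transform is smooth and compactly supported in $\{\xi_\h\ne0,\ \xi_3\ne0\}$.

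\subsection{Interaction of two wave packets}
We construct two packets of horizontal frequency $K$ and of width $R\gg1/K$. The first one transports the second vertically. As a result, a fixed fraction of the second is moved to horizontal frequency $1/R$, where it survives until time $R^2$.

\begin{prop}\label{lower}
There are absolute constants $\theta,c,\lambda_0>0$ with the following property. Let $a,b,K,N>0$ and $R=\theta^{-1}aNK^{-3/2}$ satisfy
\begin{equation}\label{cond}
N\ge20K,\qquad KR\ge\lambda_0,\qquad aK/N\le b\le a,\qquad Na^2\le\theta^2,\qquad K^{\frac12}a^2\le\theta^2b .
\end{equation}
Then there are $U_0,W_0\in\mathcal S_0$, with $\|U_0\|\lesssim a$ and $\|W_0\|\lesssim b$, whose spectra lie in $\{|\xi_\h|\sim K,\,|\xi_3|\sim K\}$ and $\{|\xi_\h|\sim K,\,|\xi_3|\sim N\}$ respectively, such that $v_0=U_0+W_0$ satisfies \eqref{small} and
\[
\|\p_3^kv(R^2)\|\ge cN^kb,\qquad k=0,1.
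\]
\end{prop}

\begin{proof}
Implied constants do not depend on $\theta$, which is small and will be fixed at the end. We take $\lambda_0\ge4$ and put
\[
T=R^2,\qquad \lambda=KR,\qquad A=aK^{\frac12}/R=\theta K^2/N,\qquad B=bK^{\frac12}/R\le A.
\]

\noindent{\bf Step 1. The data.}
Fix nonzero real Schwartz functions $\chi$ on $\R^2$ and $\zeta$ on $\R$, with $\widehat\chi$ supported in the unit ball and $\widehat\zeta$ supported in $\{1\le|\xi_3|\le2\}$. Let $\zeta_K(x_3)=\zeta(Kx_3)$ and $\nh^\perp=(-\p_2,\p_1)$. Define
\begin{gather*}
\Theta=e^{t\Dh}\big[K^{-1}\chi(x_\h/R)\sin(Kx_1)\big],\\
U=A\big(-\Theta\zeta_K',\,0,\,\p_1\Theta\,\zeta_K\big),\qquad W=B\,(\nh^\perp\Theta,0)\,\zeta_K\cos(Nx_3).
\end{gather*}
These are solenoidal solutions of the horizontal heat equation. We take $U_0=U(0)$ and $W_0=W(0)$. From their Fourier transforms we read off
\[
\|U\|\lesssim ae^{-K^2t/4},\quad \|U\|_{L^\infty}\lesssim Ae^{-K^2t/4},\quad \|W\|\lesssim be^{-K^2t/4},\quad \|W\|_{L^\infty}\lesssim Be^{-K^2t/4}.
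\]
A derivative costs a factor $K$, except that $\p_3$ acting on $W$ costs $N$. In particular $\|v_0\|_{\cB}\lesssim aN^{1/2}\le\theta$, so \eqref{small} holds.

\smallskip\noindent{\bf Step 2. The remainder.}
Let $u=U+W$ and $w=v-u$. By \eqref{cond},
\[
\int_0^\infty\|\nabla u\|_{L^\infty}dt\lesssim ANK^{-2}=\theta,\qquad \int_0^\infty\|u\cdot\nabla u\|\,dt\lesssim AK^{-2}(Ka+Nb)\lesssim\theta b.
\]
Lemma \ref{stab} gives
\begin{equation}\label{west}
\|w\|_{L^\infty(0,T;L^2)}+\|\nh w\|_{L^2(0,T;L^2)}\lesssim\theta b.
\end{equation}
We need more on $w^3=v^3-U^3$. Let $Y=\|w^3\|_{L^{3/2}(0,T;X)}$, which is finite. Apply \eqref{duh3} with $t_0=0$, and bound its bracket by three terms, using \eqref{crit}.
\begin{itemize}
\item The term $|U^3|_\infty|v|_\infty$ has norm $\lesssim\theta AK^{-2}=\theta^2/N$ in $L^1_t(L^2)$. Since $\|\kappa_t\|_{L^1}=Ct^{-1/2}$, it contributes $\lesssim T^{1/6}\theta^2/N$ to $Y$.
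\item The term $|w^3|_\infty|v|_\infty$ has norm $\lesssim\theta Y$ in $L^{12/11}_t(L^{4/3})$. Since $\|\kappa_t\|_{L^{4/3}}=Ct^{-3/4}$, it contributes $\lesssim\theta Y$, by \eqref{HLS}.
\item The term $|v|_2|\nh v|_2$ has norm $\lesssim a^2$ in $L^{4/3}_t(L^{4/3})$. By \eqref{HLS} it contributes $\lesssim a^2$ in $L^2_t(X)$, hence $\lesssim T^{1/6}a^2$ to $Y$.
\end{itemize}
As $a^2\le\theta^2/N$, we get $Y\lesssim T^{1/6}\theta^2/N$ for small $\theta$. Therefore
\begin{equation}\label{w3est}
\|w^3\|_{L^1(0,T;X)}\lesssim\theta^2R/N.
\end{equation}

\noindent{\bf Step 3. A test field.}
Let $\vartheta$ be the Schwartz primitive of $N\zeta_K^2\cos(Nx_3)$. Its spectrum lies in $\{||\xi_3|-N|\le4K\}$. On $\R^2$ put $\Xi(\tau)=-e^{\tau\Dh}\nh^\perp\p_1(\chi^2)$, and define
\[
\Phi(t,x)=R^{-1}K^{\frac12}\,\big(\Xi(1-t/T,\,x_\h/R),\,0\big)\,\vartheta(x_3),\qquad 0\le t\le T.
\]
This field is solenoidal and solves $\p_t\Phi+\Dh\Phi=0$. It satisfies $\|\Phi\|\lesssim1$ and
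\[
\|\nh\Phi\|_{L^\infty}\lesssim K^{\frac12}/T,\qquad \|\p_3\Phi\|_{L^\infty}\lesssim NK^{\frac12}/R,\qquad \|\p_3\Phi\|_{L^\infty_\h(L^2_\vt)}\lesssim N/R.
\]
The horizontal spectra of $v_0$ and $\Phi(0)$ are disjoint. Testing \eqref{ANS} against $\Phi$ thus gives
\begin{equation}\label{dual}
(v(T)|\Phi(T))=\int_0^T(v^\h\cdot\nh\Phi\,|\,v)\,dt+\int_0^T\big((U^3+w^3)\p_3\Phi\,\big|\,U+W+w\big)\,dt.
\end{equation}

\noindent{\bf Step 4. The main term.}
Let $M=\int_0^T(U^3\p_3\Phi|W)\,dt$. By the support condition, $\int\zeta_K^4\cos^2(Nx_3)\,dx_3=(2K)^{-1}\int\zeta^4$. Change variables by $t=\tau/K^2$ and $x_\h=Ry$. Then $\nh\Theta=\operatorname{Re}\big(e^{i\lambda y_1}\psi_\lambda(\tau,y)\big)$, where
\[
\widehat{\psi_\lambda}(\tau,\xi)=(e_1+\xi/\lambda)\,e^{-\tau|e_1+\xi/\lambda|^2}\,\widehat\chi(\xi),\qquad e_1=(1,0).
\]
As $\lambda\to\infty$, we have $\psi_\lambda\to e^{-\tau}\chi e_1$ in $L^2(\R^+\times\R^2)$. Since $ABRNK^{-5/2}=\theta b$, the quotient $M/(\theta b)$ depends only on $\lambda$, and
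\[
\frac M{\theta b}=\frac12\int\zeta^4\int_0^{\lambda^2}\!\!\int_{\R^2}\p_1\Theta\,\nh^\perp\Theta\cdot\Xi(1-\tau/\lambda^2)\,dy\,d\tau
\ \longrightarrow\ \frac18\int\zeta^4\ \big\|e^{\frac12\Dh}\p_1(\chi^2)\big\|_{L^2(\R^2)}^2>0.
\]
We fix $\lambda_0$ so that $M\ge c_1\theta b$, with $c_1>0$ absolute.

\smallskip\noindent{\bf Step 5. The other terms.}
The first integral in \eqref{dual} is $\lesssim K^{1/2}a^2\le\theta^2b$. We have $(U^3\p_3\Phi|U)=0$, because the vertical spectra do not meet. By \eqref{west} and \eqref{w3est},
\begin{align*}
\int_0^T|(U^3\p_3\Phi|w)|\,dt&\lesssim aK^{-2}\cdot NK^{\frac12}R^{-1}\cdot\theta b=\theta^2b,\\
\int_0^T|(w^3\p_3\Phi|W+w)|\,dt&\lesssim\theta^2RN^{-1}\cdot NR^{-1}\cdot b=\theta^2b.
\end{align*}
Finally, $U\cdot\p_3\Phi$ has vertical spectrum in $\{|\xi_3|\ge N/2\}$, and $\p_3w^3=-\divh w^\h$. Hence
\[
\int_0^T|(w^3\p_3\Phi|U)|\,dt\lesssim N^{-1}\int_0^T\|\nh w\|\|U\|\|\p_3\Phi\|_{L^\infty}dt\lesssim\theta b\,aK^{-\frac12}R^{-1}=\theta^2b\,K/N.
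\]
So $(v(T)|\Phi(T))\ge(c_1-C\theta)\theta b$, and we fix $\theta$ small. This proves the case $k=0$. The case $k=1$ follows because $\|\p_3^{-1}\Phi(T)\|\lesssim1/N$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
In part (1) let $k=0$ and $r=s$. In part (2) let $k=1$, $r=\frac12$ and $D=1+\frac32(s_*-s)>1$, so that $\gamma_1=r/D$. Let $\|\cdot\|_{\mathcal E}$ be the sum of the norms in the hypotheses, including those of $L^2$ and $\cB$, and that of $H^m$ where it is claimed. Let $\mathcal E$ be the closure of $\mathcal S_0$ for this translation invariant norm.

\smallskip\noindent{\bf Step 1. Slow decay up to a large time.}
We claim that for each small $\e>0$ there is $c_\e>0$ with the following property. For arbitrarily large $T$ there is $\psi_0\in\mathcal S_0$ whose solution $\psi$ satisfies
\begin{equation}\label{claim}
\|\psi_0\|_{\mathcal E}\le C\e,\qquad T^{r/D}\|\p_3^k\psi(T)\|^2\ge c_\e.
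\end{equation}
Suppose first that $D>1$. We use Proposition \ref{lower} with $\e\le\theta$, $K\to0$ and
\[
\begin{array}{llll}
\text{case (a):}&a=\e K^s,&N=K^{-s/\sigma},&b=a;\\[2pt]
\text{case (b):}&a=\e K^s,&N=K^{\rho-s},&b=a;\\[2pt]
\text{part (2):}&a=\e K^{\frac32s+\frac14},&N=K^{-\frac1{2(s_1-1)}},&b=\e K^{\frac12}/N.
\end{array}
\]
In each case $R=\e\theta^{-1}K^{-D}$, so $KR\to\infty$, and $N/K\to\infty$. The quantity $Na^2/\e^2$ equals $K^{2s-s/\sigma}$, $K^{s+\rho}$ and $K^{3s+\frac12-\frac1{2(s_1-1)}}$ respectively. All three exponents are nonnegative, and the last one is positive. The quantity $K^{1/2}a^2/b$ equals $\e K^{s+1/2}$ in the first two cases and $Na^2/\e$ in the third, so it tends to zero. In the third case, $b/a=K^{D-1}\le1$ and $aK/(Nb)=aK^{1/2}/\e\le1$. Thus \eqref{cond} holds for small $K$.

The location of the spectra gives $\|U_0\|_{\mathcal E}+\|W_0\|_{\mathcal E}\le C\e$. Here we use $s<\frac12$ in part (2), and $N\le1$ in case (b) with $\rho\ge s$. Since $N^kb=\e K^r$, \eqref{claim} follows with $T=R^2$.

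If $D=1$, take $\psi_0=\e R^{-s-3/2}\phi(x/R)$ with a fixed nonzero $\phi\in\mathcal S_0$. Lemma \ref{stab} with $u=e^{t\Dh}\psi_0$ gives $\|(\psi-u)(R^2)\|\le CR^{-2s-1/2}$. As $\|u(R^2)\|=c\e R^{-s}$, \eqref{claim} holds again.

\smallskip\noindent{\bf Step 2. A single initial datum.}
Let $\mathcal U$ be an open ball of $\mathcal E$ centered at $0$, of any radius at most $c_0$. Let $O_n$ be the interior of the set of $v_0\in\mathcal U$ such that $t^{r/D}\|\p_3^kv(t)\|^2>n\omega(t)$ for some $t>n$. By Baire's theorem, it suffices to show that each $O_n$ is dense in $\mathcal U$.

Let $z_0\in\mathcal S_0\cap\mathcal U$, with solution $z$, and let $\e$ be small. Choose $T>n$ and $\psi_0$ as in \eqref{claim}, with $n\omega(T)<c_\e$. Then choose a Schwartz field $\Psi$ with $\|\Psi\|=1$ and $T^{r/D}|(\psi(T)|\p_3^k\Psi)|^2>n\omega(T)$.

Let $\tau_y$ denote translation by $y\in\R^3$. Both $z$ and $\psi$ lie in $C([0,T];H^3)$. So $u_y=z+\tau_y\psi$ has a Lipschitz norm bounded independently of $y$. It solves \eqref{ANS} with the force $z\cdot\nabla\tau_y\psi+\tau_y\psi\cdot\nabla z$, which tends to zero in $L^1(0,T;L^2)$ as $|y|\to\infty$. Also $(z(T)|\tau_y\p_3^k\Psi)\to0$. Fix $|y|$ large. By Lemma \ref{stab}, every $v_0\in\mathcal U$ close enough to $u_y(0)$ in $L^2$ satisfies
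\[
T^{r/D}\|\p_3^kv(T)\|^2\ge T^{r/D}|(v(T)|\tau_y\p_3^k\Psi)|^2>n\omega(T).
\]
Hence $u_y(0)\in O_n$, and $\|u_y(0)-z_0\|_{\mathcal E}\le C\e$. This proves the density, and the theorem. \qed

\appendix
\section{Tool box}

\begin{lemma}\label{tools}
For $p\in\{2,\infty\}$, $0\le\delta<1$ and $0<\nu\le\frac12$,
\begin{gather}
\|f\|_{L^{2/(1-\delta)}_\h(L^p_\vt)}\lesssim\|f\|_{L^2_\h(L^p_\vt)}^{1-\delta}\|\nh f\|_{L^2_\h(L^p_\vt)}^\delta,\label{GN}\\
\|f\|_X\lesssim\|f\|_{\cB},\qquad \|f\|_X^2\lesssim\|f\|_{\dH^{0,\frac12-\nu}}\|f\|_{\dH^{0,\frac12+\nu}},\qquad \|f\|_{L^\infty_\h(L^2_\vt)}^2\lesssim\|f\|\|\nh^2f\|.\notag
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{GN}, apply the 2D Gagliardo--Nirenberg inequality to $|f|_p$, whose gradient is bounded by $|\nh f|_p$. The other three follow from the 1D Bernstein inequality, the 1D interpolation inequality for $L^\infty$ and the 2D Agmon inequality, by integrating in the remaining variables.
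\end{proof}

We also use two classical results. First, Riesz transforms are bounded on $L^q_\h(L^2_\vt)$ for $1<q<\infty$ \cite{Lizorkin}. Second, the Hardy--Littlewood--Sobolev inequality states that
\begin{equation}\label{HLS}
\big\||t|^{-\nu}*m\big\|_{L^{p_2}(\R)}\lesssim\|m\|_{L^{p_1}(\R)},\qquad 1<p_1<p_2<\infty,\quad 1+\tfrac1{p_2}=\nu+\tfrac1{p_1}.
\end{equation}

\begin{lemma}\label{gron}
Let $0\le\gamma<\mu$ and $1\le p\le\infty$. Let $x_j,y_j,\eta_j$ be nonnegative numbers with $\eta_j\to0$ and
\[
x_J\le y_J+\sum_{j=0}^J2^{-\mu(J-j)}\eta_jx_j\qquad(J\geq0).
\]
If $(2^{\gamma j}y_j)\in\ell^p$, then $(2^{\gamma j}x_j)\in\ell^p$.
\end{lemma}

\begin{proof}
Choose $j_0$ such that $\eta_j\le\frac12(1-2^{\gamma-\mu})$ for $j\ge j_0$. Let $S_J$ be the $\ell^p$ norm of $(2^{\gamma j}x_j)_{j\le J}$. Young's inequality gives $S_J\le\|(2^{\gamma j}y_j)\|_{\ell^p}+C\sum_{j<j_0}2^{\gamma j}\eta_jx_j+\frac12S_J$, so $S_J$ is bounded.
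\end{proof}

\begin{lemma}\label{stab}
Let $v$ be as in Theorem \ref{known}. Let $u\in C([0,T];H^3)$ be a solenoidal solution of \eqref{ANS} with an added force $\mathcal R\in L^1(0,T;L^2)$. Then $w=v-u$ satisfies
\[
\|w\|_{L^\infty(0,T;L^2)}+\|\nh w\|_{L^2(0,T;L^2)}\le C\exp\Big(C\int_0^T\|\nabla u\|_{L^\infty}dt\Big)\big(\|w(0)\|+\|\mathcal R\|_{L^1(0,T;L^2)}\big).
\]
\end{lemma}

\begin{proof}
Combine the energy equalities for $v$ and $u$ with the equation for $v$ tested against $u$. This gives $\frac12\frac d{dt}\|w\|^2+\|\nh w\|^2=-(w\cdot\nabla u+\mathcal R\,|\,w)$, and Gronwall's lemma concludes.
\end{proof}

\end{document}
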